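\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Corollaryx}[Theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\depth}{depth}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cO}{\mathcal{O}}
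\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\ov}{\overline}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{The sharp range of deformation of F-injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every prime characteristic, the dimensions in which F-injectivity deforms. The first counterexamples have dimension three, the first normal ones have dimension four, and the first ones satisfying $(S_r)$ have dimension $r+2$. Each number goes up by exactly one if the residue field is perfect or the ring is $\NN$-graded. Deformation also fails for standard graded rings and linear forms. It holds when the characteristic is large compared with the number of variables and the degrees of the equations.
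\end{abstract}

\maketitle

\section{Introduction}

All rings below are commutative and Noetherian, $p$ is a prime number, and $k=\ov{\mathbb{F}}_p$. A local ring $(R,\m)$ of characteristic $p$ is F-injective when Frobenius acts injectively on every $H^i_\m(R)$. This class of singularities goes back to Fedder \cite{Fed83}, and it is the counterpart in positive characteristic of Du Bois singularities \cite{Sch09}.

The deformation problem asks whether $R$ must be F-injective when $R/(x)$ is F-injective for a nonzerodivisor $x\in\m$. The answer is yes if $R$ is Cohen--Macaulay \cite{Fed83}, if $R/(x)$ is F-split \cite{HMS14}, or if $R/(x)$ is F-full \cite{MQ18}. De Stefani and Ma \cite{DM22} showed that it is yes if the modules $H^i_\m(R)$ have F-stable secondary representations, and they weakened this hypothesis for graded rings and for rings with perfect residue field. Recently, Schwede and Simpson \cite{SS26} found a counterexample. It is a four-dimensional domain of characteristic two with imperfect residue field, obtained from a section ring of a non-normal scheme.

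This raises the same problem in odd characteristic, in dimension three, for normal rings, and in the two special settings of \cite{DM22}. Our first result treats all of these at once.

\begin{Theoremx}[Theorem \ref{main}]\label{A}
For every $p$ and every $r\geq1$ there are an $\NN$-graded domain $R$ of dimension $r+3$, finitely generated over $R_0=k$, a homogeneous prime $\fP$ of height $r+2$, and a homogeneous element $0\neq x\in\fP$, such that $R/(x)$ is F-injective and $R_\fP$ is not. Both $R$ and $R/(x)$ are domains satisfying Serre's condition $(S_r)$, and both are normal if $r\geq2$.
\end{Theoremx}

A short argument with the criteria of \cite{MQ18,DM22} shows that these dimensions cannot be lowered. Thus we get a complete answer.

\begin{Corollaryx}[Corollary \ref{sharp}]\label{B}
Fix $p$. F-injectivity deforms for all $d$-dimensional excellent rings $R$ of characteristic $p$ in one of the classes below if and only if $d$ is in the indicated range. In the last column $x$ is taken to be homogeneous.
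\begin{center}
\begin{tabular}{l|c|c|c}
 & local & local, perfect residue field & $\NN$-graded\\ \hline
all rings, or domains & $d\leq2$ & $d\leq3$ & $d\leq3$\\
normal domains & $d\leq3$ & $d\leq4$ & $d\leq4$\\
$(S_r)$ rings, $r\geq1$ & $d\leq r+1$ & $d\leq r+2$ & $d\leq r+2$
\end{tabular}
\end{center}
\end{Corollaryx}

The grading in Theorem \ref{A} is not standard, but this can be arranged in higher dimension.

\begin{Theoremx}[Theorem \ref{standard}]\label{C}
For every $p$ there are a standard graded $k$-algebra $R$ and a linear nonzerodivisor $x$ such that $R/(x)$ is F-injective and $R$ is not.
\end{Theoremx}

In the positive direction, the hypothesis on secondary representations in the main theorem of \cite{DM22} can be dropped in large characteristic. In particular, the equations of counterexamples must grow with $p$.

\begin{Theoremx}[Theorem \ref{large}]\label{D}
For all $n,\delta$ there is a number $p_0$ with the following property. Let $K$ be a field of characteristic $p>p_0$, let $(R,\m)$ be a localization of $K[z_1,\dots,z_n]/I$ at a prime, and let $x\in\m$ be a nonzerodivisor. Assume that $x$ and a set of generators of $I$ are polynomials of degree at most $\delta$. If $R/(x)$ is F-injective, then so is $R$.
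\end{Theoremx}

The failure of F-injectivity in our examples comes from the extension $u^p-x^{2(p-1)}u=t$, whose automorphism $u\mapsto u+x^2$ is trivial modulo $x$. For $p=2$, twisting by this automorphism is the mechanism of \cite{SS26}. We use it to twist an elliptic curve, which gives a family that is not cohomologically flat, of the kind studied by Raynaud \cite{Ray70}. We place this family on a blown-up cubic cone. This moves its cohomology into a divisorial ideal of a Cohen--Macaulay ring, and the normal examples are double covers built from that ideal. As in \cite{DPS26}, Veronese subrings dispose of local cohomology in nonzero degrees. Theorem \ref{D} is a uniform version of \cite[Theorem 5.3]{MSS17}, which concerns the reductions of a single ring of characteristic zero, and its proof uses the ideas of that paper and of \cite{Sch09}.

\section{Preliminaries}

\subsection{F-injectivity and known criteria}

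An $\NN$-graded ring is assumed to be finitely generated over a field in degree zero, unless another base is named. F-injectivity passes to localizations, and for an $\NN$-graded ring it can be tested at the homogeneous maximal ideal \cite{DaM24}. Every ideal, and every ideal sheaf, is stable under $p$-th powers. Its cohomology and local cohomology therefore carry a natural Frobenius action.

A nonzerodivisor $x\in\m$ is a \emph{surjective element} if $xH^i_\m(R)=H^i_\m(R)$ for all $i$. It is \emph{strictly filter regular} if all the modules $H^i_\m(R)/xH^i_\m(R)$ have finite length.

\begin{Theorem}\label{known}
Let $(R,\m)$ be local of characteristic $p$, and let $x\in\m$ be a nonzerodivisor with $R/(x)$ F-injective.
\begin{enumerate}
\item If $x$ is a surjective element, then $R$ is F-injective \cite[Theorem 3.7]{HMS14}.
\item If $H^i_\m(R)$ has finite length for all $i<\dim R$, then $x$ is a surjective element \cite[Corollary 3.5]{DM22}.
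\item If $x$ is strictly filter regular and $R/\m$ is perfect, then $R$ is F-injective. The same holds over any field if $R$ is $\NN$-graded and $x$ is homogeneous; see \cite{MQ18} and \cite[Corollaries 3.9 and 3.11]{DM22}.
\end{enumerate}
\end{Theorem}

\subsection{Local cohomology of section rings}

Let $S$ be a polynomial ring over $k$, let $W\to\Spec S$ be projective and surjective, let $L$ be ample, and let $\cI\subseteq\cO_W$ be an invertible ideal sheaf. Put
\[
A=S\oplus\bigoplus_{j>0}H^0(W,L^j).
\]
Let $M=A$ if $\cI=\cO_W$, and let $M=\bigoplus_{j>0}H^0(W,\cI\otimes L^j)$ otherwise. Set $\tH^0=H^0(W,\cI)/M_0$, and $\tH^b=H^b(W,\cI)$ for $b>0$. For a prime $\n$ of $S$ and $\m=\n+A_+$, local cohomology at $\n$ or $\m$ is always taken after tensoring with $S_\n$. Thus $H^i_\m(M)$ is graded, and it equals the local cohomology of $M_\m$.

\begin{Lemma}\label{cone}
After $L$ is replaced by any sufficiently high power, $A$ is generated over $S$ by $A_1$, and the following hold.
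\begin{enumerate}
\item $H^i_\m(M)$ vanishes in positive degrees.
\item There is a Frobenius-equivariant spectral sequence $H^c_\n(\tH^b)\Rightarrow H^{b+c+1}_\m(M)_0$.
\item Suppose that $\n$ is maximal, that $W$ is Cohen--Macaulay of pure dimension $w$, and that $F\colon\cI\to F_*\cI$ splits locally. Then $H^i_\m(M)_{<0}=0$ for $i\neq w+1$, and $F$ is injective on $H^{w+1}_\m(M)_{<0}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Generation in degree one is standard, and we may assume $H^b(W,\cI\otimes L^j)=0$ for $b,j>0$. The \v{C}ech complex on generators of $A_1$ gives a Frobenius-equivariant triangle
\[
\RG_{A_+}(M)\to M\to\bigoplus_{j\in\Z}\RG(W,\cI\otimes L^j)\xrightarrow{+1}.
\]
Hence $\RG_{A_+}(M)$ is acyclic in positive degrees, and $H^{b+1}_{A_+}(M)_0=\tH^b$. Since $\RG_\m=\RG_\n\circ\RG_{A_+}$, we get (1) and (2).

For $j>0$ the triangle gives $H^i_\m(M)_{-j}=H^{i-1}_\n(\RG(W,\cI\otimes L^{-j}))$. By local duality and Grothendieck duality, this is the Matlis dual of $H^{w+1-i}(W,\omega_W\otimes\cI^{-1}\otimes L^j)_\n$. Serre vanishing gives the first claim of (3). For $i=w+1$, Frobenius in degree $-j$ is dual to $H^0(\tau\otimes L^j)$, where
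\[
\tau\colon\mathcal{H}om(F_*\cI,\omega_W)\to\mathcal{H}om(\cI,\omega_W)
\]
is induced by $F$. The local splittings make $\tau$ surjective. By Serre vanishing for $\ker\tau$, we may assume that $H^0(\tau\otimes L^j)$ is surjective for all $j>0$.
\end{proof}

We will perturb Frobenius actions by terms of higher degree.

\begin{Lemma}\label{perturb}
Let $H$ be a $\Z$-graded abelian group with additive endomorphisms $F$ and $F'$. Suppose that $F(H_e)\subseteq H_{pe}$ and $(F'-F)(H_e)\subseteq H_{>pe}$ for all $e$. If $F$ is injective, then so is $F'$. If $H_{>0}=0$, then $F'=F$ on $H_0$.
\end{Lemma}

\begin{proof}
If $\eta_e$ is the nonzero component of lowest degree of $\eta$, then the component of $F'(\eta)$ in degree $pe$ is $F(\eta_e)$. This proves the first assertion, and the second is immediate.
\end{proof}

\section{The range of deformation}

We fix the following notation:
\[
S=k[x,t],\qquad a=x^2,\qquad g=u^p-a^{p-1}u-t,\qquad B=S[u]/(g)=k[x,u].
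\]
A bar denotes reduction modulo $x$. Give $x,u,t$ the \emph{weights} $1,2,2p$. Then $g$ is homogeneous of weight $2p$, and we obtain actions of $\Gm$.

Let $G=\langle\sigma\rangle$ be cyclic of order $p$. It acts on $S[u]$ over $S$ by $\sigma(u)=u+a$, and this action fixes $g$. Let $E$ be an ordinary elliptic curve over $k$, on which $\sigma$ acts as translation by a point of order $p$. The quotient map $\rho\colon E\to E'=E/G$ is \'etale, and $E'$ is ordinary. Using the diagonal action, which is free, set
\[
Z=(\Spec B\times_kE)/G\ \subseteq\ U=(\Spec S[u]\times_kE)/G.
\]
Thus $Z$ is the divisor $g=0$ in $U$. It is finite over $\Spec S\times E'$, hence projective over $S$. Free quotients commute with base change and $G$ acts trivially on $\ov B=k[u]$, so
\[
\ov Z=\Spec k[u]\times E',\qquad t=u^p.
\]

\begin{Lemma}\label{kernel}
Frobenius is not injective on $H^1_{(x)}\big(H^1(Z,\cO_Z)\otimes_SS_{(x)}\big)$.
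\end{Lemma}

\begin{proof}
Let $\pi\colon\Spec B\times E\to Z$ be the quotient map. \'Etale locally $\pi_*\cO$ is the regular representation of $G$, so the sequence
\[
\pi_*\cO\xrightarrow{\sigma-1}\pi_*\cO\xrightarrow{\sum\sigma^i}\cO_Z\to0
\]
is exact. Its maps commute with Frobenius. The functor $H^1(Z,-)$ is right exact on quasi-coherent sheaves, because $Z$ is affine over the curve $E'$. The line $H^1(E,\cO_E)$ has a generator fixed by Frobenius, and the $p$-group $G$ acts trivially on it. Therefore $H^1(Z,\cO_Z)\cong B/(\sigma-1)B$, compatibly with Frobenius.

Let $B'=\bigoplus_{i\leq p-2}Su^i$. Since $(\sigma-1)u^i=a(iu^{i-1}+\text{lower powers of }u)$, we have $(\sigma-1)B=aB'$. Hence $B'/aB'$ is the $x$-power torsion of $H^1(Z,\cO_Z)$, which does not contribute to $H^1_{(x)}$. The quotient $B/B'$ is free on $u^{p-1}$, and
\[
F(u^{p-1})=(a^{p-1}u+t)^{p-1}\equiv x^{2(p-1)^2}u^{p-1}\pmod{B'}.
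\]
As $2(p-1)^2\geq p$, Frobenius kills the nonzero class $[u^{p-1}/x]$.
\end{proof}

Next we move this cohomology into an ideal sheaf on a variety with no higher cohomology of its own.

\begin{Proposition}\label{pair}
For every $n\geq2$ there are an integral scheme $P$, flat and projective of relative dimension $n$ over $S$, and an effective Cartier divisor $D\subseteq P$, with the following properties.
\begin{enumerate}
\item $\ov P$ is a normal Cohen--Macaulay variety, $\ov D$ is a reduced Cartier divisor on it, and $\ov P$ locally has Frobenius splittings compatible with $\ov D$.
\item $\RG(P,\cO_P)=S$ and $\RG(\ov P,\cO_{\ov P})=k[t]$.
\item Compatibly with Frobenius, $H^n(P,\cO(-D))\cong H^1(Z,\cO_Z)$ and
\[
H^i(\ov P,\cO(-\ov D))\cong\begin{cases}uk[u]&i=n-1,\\ k[u]&i=n,\\ 0&\text{otherwise.}\end{cases}
\]
\item The $\Gm$-action on $\Spec S$ lifts to $(P,D)$ and to an ample line bundle $L$. There is a finite set $\Omega\subseteq\ov D$ of fixed closed points meeting every component of $\ov D$. At each point of $\Omega$, the fiber of $L$ has weight $0$, the fiber of $\cO(-D)$ has weight $2p$, and the cotangent space of $P$ has nonnegative weights.
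\end{enumerate}
\end{Proposition}

\begin{proof}
We begin with $n=2$. Embed $E'$ as a cubic in $\PP^2$ so that the line $X_0=0$ cuts out a reduced divisor $\Delta=q_1+q_2+q_3$. Let $Q\subseteq\PP^3$ be the projective cone over $E'$, and put $\xi=X_3/X_0$. Away from its vertex, $Q$ is a line bundle over $E'$. A fiber coordinate is $\xi$ over $E'\smallsetminus\Delta$, and $e_i\xi$ near $q_i$, where $e_i$ is a uniformizer at $q_i$.

We embed $U$ in a blow-up of $Q_S=Q\times\Spec S$. If $\mathcal{E}\subseteq\rho_*\cO_E$ is the kernel of $(\sigma-1)^2$, then
\[
0\to\cO_{E'}\to\mathcal{E}\xrightarrow{\sigma-1}\cO_{E'}\to0
\]
is exact. Since $H^1(E',\cO(\Delta))=0$, there is $\phi\in H^0(\mathcal{E}(\Delta))$ with $\sigma\phi=\phi+1$. Near $q_i$ there is also a regular section $\phi_i$ of $\mathcal{E}$ with $\sigma\phi_i=\phi_i+1$. Thus $U$ is an affine line bundle over $\Spec S\times E'$, with coordinate $u-a\phi$ away from $\Delta$ and $u_i=u-a\phi_i$ near $q_i$. Define $U\to Q_S$ by $\xi=u-a\phi$. The function $c_i=e_i(\phi_i-\phi)$ is regular on $E'$ at $q_i$, and
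\[
u_i=\frac{e_i\xi-ac_i}{e_i}.
\]
Consequently $U$ is an open subscheme of the blow-up $P'$ of $Q_S$ along the three disjoint sections $e_i=e_i\xi-ac_i=0$. As $Z$ is proper over $S$, it is closed in $P'$. So it is a Cartier divisor on $P'$, and it misses the vertex.

Choose $q\in E'\smallsetminus\Delta$ with uniformizer $e$, and let $\Theta\subseteq U$ be the section $e=\xi=0$ over $q$. Let $\pi\colon P\to P'$ be the blow-up of $\Theta$, and let $D$ be the sum of $\pi^*Z$ and the exceptional divisor. All four centers are sections in the smooth locus over $S$. Hence $P$ is flat over $S$, the construction commutes with reduction modulo $x$, and (2) follows from $\RG(Q,\cO_Q)=k$.

For (1), note that $\ov Z$ is smooth over $k$. Along $\ov\Theta$, the functions $e$, $\xi$ and $\ov g=\xi^p-t$ are \'etale coordinates on $\ov{P'}$. So $\ov D$ is a simple normal crossing divisor with two components, contained in the smooth locus of $\ov P$. Near its singular locus, $\ov P$ is the product of a line with the affine cone over $E'$. That cone is a normal hypersurface, and it is F-split by Fedder's criterion \cite{Fed83} since $E'$ is ordinary.

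For (3), we have $\mathbf{R}\pi_*\cO(-D)=\cI_\Theta(-Z)$. Since $g$ is a nonzerodivisor on $\Theta$, there is an exact sequence
\[
0\to\cI_\Theta(-Z)\to\cI_\Theta\to\cI_\Theta\cO_Z\to0.
\]
The middle term has no cohomology, because $\RG(P',\cO)=S=\RG(\Theta,\cO)$. Therefore
\[
H^i(P,\cO(-D))\cong H^{i-1}(Z,\cI_\Theta\cO_Z).
\]
The same argument works modulo $x$, and both isomorphisms respect Frobenius. Now $Z\cap\Theta$ is a closed subscheme of $\Theta\cong\Spec S$, so $H^1(Z,\cI_\Theta\cO_Z)=H^1(Z,\cO_Z)$. Also $\ov Z\cap\ov\Theta$ is the reduced point $(0,q)$ of $\Spec k[u]\times E'$. Its ideal sheaf has $H^0=uk[u]$ and $H^1=k[u]\otimes H^1(E',\cO_{E'})\cong k[u]$.

For (4), give $\xi$ weight $2$ and let $\Gm$ act trivially on $E$. The four centers and $Z$ are invariant, so the action lifts to $(P,D)$ and to an ample line bundle $L$. Let $o\in P$ be the point where the local coordinates $x,t,e,\xi/e$ vanish. Their weights are $1,2p,0,2$. The point $o$ lies on both components of $\ov D$, and $D$ is defined near $o$ by $eg$, which has weight $2p$. Twist $L$ by a character so that its fiber at $o$ has weight $0$, and take $\Omega=\{o\}$.

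For $n>2$, let $V\subseteq\PP^{n-2}$ be the union of the coordinate hyperplanes. Replace $(P,D,L)$ by
\[
\big(P\times\PP^{n-2},\ D\times\PP^{n-2}+P\times V,\ L\boxtimes\cO(1)\big),
\]
with trivial action on the second factor. Let $\Omega$ consist of the points $(o,b)$ with $b$ a coordinate point. The pair $(\PP^{n-2},V)$ is compatibly split. The only cohomology of $\cO(-V)$ is a line in degree $n-2$, with a generator fixed by Frobenius. All four properties follow, by the K\"unneth formula for (2) and (3).
\end{proof}

We can now prove the first main result.

\begin{Theorem}\label{main}
For every $r\geq1$ there are an $\NN$-graded $k$-algebra $R$ of dimension $r+3$ and a homogeneous nonzerodivisor $x$ of positive degree such that:
\begin{enumerate}
\item $R/(x)$ is F-injective;
\item $R_\fP$ is not F-injective, for a homogeneous prime $\fP\ni x$ with $R/\fP=k[t]$;
\item $R$ and $R/(x)$ are domains satisfying $(S_r)$, and they are normal if $r\geq2$.
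\end{enumerate}
\end{Theorem}

\begin{proof}
Put $n=\max\{r,2\}$ and $\nu=\min\{r,2\}$. Take $(P,D,L)$ from Proposition \ref{pair}, replace $L$ by a sufficiently high power, and set
\[
A=S\oplus\bigoplus_{j>0}H^0(P,L^j),\qquad I=\bigoplus_{j>0}H^0(P,L^j(-D)).
\]
The word \emph{degree} will refer to $j$. By Serre vanishing, $\ov A$ and $\ov I=I/xI$ are given by the same formulas for $(\ov P,\ov D)$ over $k[t]$. Let $\m=(x,t)+A_+$ and $\p=(x)+A_+$.

\smallskip
\emph{Step 1: local cohomology of $A$ and $I$.}
Apply Lemma \ref{cone} to $\ov P$, which has dimension $n+1$. Parts (1) and (2) of Proposition \ref{pair} show that $\ov A_\m$ is Cohen--Macaulay of dimension $n+2$ and F-injective. In particular $A_\m$ and $A_\p$ are Cohen--Macaulay. The modules $uk[u]$ and $k[u]$ are free over $k[t]$. So the only nonzero degree zero parts of the local cohomology of $\ov I$ are
\[
H^{n+1}_\m(\ov I)_0=k[u^{\pm1}]/uk[u],\qquad H^{n+2}_\m(\ov I)_0=k[u^{\pm1}]/k[u].
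\]
Frobenius is injective on both. Adding the information on nonzero degrees in Lemma \ref{cone}, we get
\begin{equation}\label{good}
\depth\ov I_\m=n+1,\quad\text{and $F$ is injective on all }H^i_\m(\ov A)\text{ and }H^i_\m(\ov I).
\end{equation}

Now apply parts (1) and (2) of Lemma \ref{cone} to $P$ and the prime $(x)$ of $S$. They give
\begin{equation}\label{vanish}
H^{n+2}_\p(A)_{\geq0}=0,\qquad H^{n+2}_\p(I)_{>0}=0,
\end{equation}
and $H^{n+2}_\p(I)_0=H^1_{(x)}(H^1(Z,\cO_Z)\otimes S_{(x)})$. By Lemma \ref{kernel}, there is a class
\begin{equation}\label{bad}
0\neq\eta\in H^{n+2}_\p(I)_0\quad\text{with}\quad F(\eta)=0.
\end{equation}

\smallskip
\emph{Step 2: the ring $R$.}
Choose $\ell>0$ prime to $p$ such that $L^\ell(\nu D)$ is globally generated. Its fiber at each point of $\Omega$ has weight $-2p\nu$. As $k$ is infinite, there is a section $h$ of this weight that vanishes at no point of $\Omega$. In particular it vanishes identically on no component of $\ov D$. We view $h$ as an element of $\Frac A$ of degree $\ell$, so that $hI^\nu\subseteq A_+$. Define
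\[
R=\begin{cases}A/(1+h)I&\text{if }r=1,\\[2pt] A\oplus Iy\ \subseteq\ (\Frac A)[y]/(y^2-y-h)&\text{if }r\geq2.\end{cases}
\]
The second is a subring because $hI^2\subseteq A$. In both cases $x$ is a nonzerodivisor on $R$, and $\ov R$ is given by the same formula in terms of $\ov A,\ov I,\ov h$. For $r=1$ this holds because $1+\ov h\colon\ov I\to\ov A$ is injective, $\ov A$ being a domain.

All weights occurring in $A$ are nonnegative. Indeed, a nonzero homogeneous section of $L^j$ has a nonzero leading form at a point of $\Omega$, and this form has nonnegative weight by Proposition \ref{pair}(4). Hence
\[
\ell\cdot(\text{weight})+2p\nu\cdot(\text{degree})
\]
is an $\NN$-grading of $A$ whose zeroth piece is $k$. It takes the value $0$ on $h$. Assigning $0$ to $y$, we obtain an $\NN$-grading of $R$ for which $x$ is homogeneous.

We have $R/\sqrt{A_+R}=S$. For $r\geq2$ this follows from $(cy)^2=c\cdot cy+c^2h\in A_+R$ for $c\in I$. So $\sqrt{\m R}$ is the homogeneous maximal ideal, and $\fP=\sqrt{\p R}$ is a homogeneous prime with quotient $k[t]$. Local cohomology of $R$ at these primes can be computed over $A$.

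\smallskip
\emph{Step 3: Frobenius on $R$.}
Suppose $r\geq2$. Write $y^p=\alpha(h)+\beta(h)y$, where $\alpha,\beta$ are the polynomials over $\mathbb{F}_p$ obtained by reducing $y^p$ modulo $y^2-y-h$. Setting $h=0$ shows that $\alpha(0)=0$ and $\beta(0)=1$. We have
\[
(b+cy)^p=\big(b^p+\alpha(h)c^p\big)+\beta(h)c^py,
\]
and this remains valid after inverting homogeneous elements of $A$. Use a \v{C}ech complex on such elements. Since $h$ has positive degree, the Frobenius action $F'$ of the ring $R$ and the natural action $F$ on $A\oplus I$ satisfy the hypothesis of Lemma \ref{perturb} on local cohomology. The same is true modulo $x$. By \eqref{good}, $F'$ is injective on $H^i_\m(\ov R)=H^i_\m(\ov A)\oplus H^i_\m(\ov I)$. By \eqref{vanish} and \eqref{bad}, $F'$ kills the nonzero class $(0,\eta)\in H^{n+2}_\p(R)$.

Suppose $r=1$, so that $n=2$. In the exact sequence
\[
0\to I\xrightarrow{1+h}A\to R\to0,
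\]
the Frobenius maps of $A$ and $R$ are compatible with the action $F'=(1+h)^{p-1}F$ on $I$. Lemma \ref{perturb} again applies to $F'$ and $F$. The ring $\ov R$ has dimension three, and $\ov A_\m$ is Cohen--Macaulay of dimension four. Hence every $H^i_\m(\ov R)$ embeds in $H^{i+1}_\m(\ov I)$, where $F'$ is injective by \eqref{good}. Likewise
\[
H^3_\p(R)=\ker\big(H^4_\p(I)\xrightarrow{1+h}H^4_\p(A)\big).
\]
By \eqref{vanish} this kernel contains $\eta$, and $F'(\eta)=F(\eta)=0$. This proves (1) and (2) for all $r$.

\smallskip
\emph{Step 4: Serre's conditions.}
Take an affine open set $\Spec C\subseteq\ov P$ on which $L$ has a generator $\lambda$ and $\ov D$ has an equation $s$. Write $\ov h=\lambda^\ell f/s^\nu$ with $f\in C$. By the choice of $h$, the locus $s=f=0$ has codimension at least two. The complement of $V(A_+)$ in $\Spec\ov R$ is covered by the spectra of the rings
\[
\frac{C[\lambda^{\pm1}]}{(s+\lambda^\ell f)}\quad(r=1),\qquad\qquad\frac{C[\lambda^{\pm1},v]}{(v^2-sv-\lambda^\ell f)}\quad(r\geq2),
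\]
where $v=sy$. These are Cohen--Macaulay of pure dimension $r+2$.

By \eqref{good}, the graded ring $\ov R$ has depth $r+1\geq2$. So it has no associated prime in the one-dimensional set $V(A_+)$, and it is equidimensional of dimension $r+2$. Moreover, depth and dimension differ by at most one at every prime. The primes in $V(A_+)$ have height at least $r+1$, so $\ov R$ satisfies $(S_r)$.

If $r=1$, every component of $s+\lambda^\ell f=0$ dominates $\ov P$. The polynomial $\lambda^\ell+s/f$ is irreducible over the function field of $\ov P$, by Eisenstein's criterion at a component of $\ov D$. Thus $\ov R$ is a domain.

If $r\geq2$, the displayed ring is smooth over $C$ outside $s=f=0$. Indeed, the derivative in $\lambda$ is nonzero where $f\neq0$, and the derivative in $v$ equals $\pm s$ where $f=0$. Since $C$ is normal, $\ov R$ is regular in codimension one. Hence it is normal, and being $\NN$-graded it is a domain.

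Finally, each of these properties lifts from $\ov R$ to the localization of $R$ at its homogeneous maximal ideal \cite[\S5.12]{EGA}, and therefore to $R$.
\end{proof}

\subsection{Results in small dimension}

The next statement is a consequence of Theorem \ref{known}. Closely related statements appear in \cite[Corollary 4.8]{HMS14} and \cite[Section 5]{MQ18}.

\begin{Proposition}\label{small}
Let $(R,\m)$ be a $d$-dimensional local or $\NN$-graded ring of characteristic $p$. Let $x\in\m$ be a nonzerodivisor, homogeneous in the graded case, with $R/(x)$ F-injective. Let $r\geq1$, and if $r\geq2$ assume that $R$ is excellent and satisfies $(S_r)$.
\begin{enumerate}
\item If $d\leq r+1$, then $R$ is Cohen--Macaulay and F-injective.
\item If $d=r+2$, then $x$ is strictly filter regular. If moreover $R/\m$ is perfect or $R$ is graded, then $R$ is F-injective.
\end{enumerate}
\end{Proposition}

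\begin{proof}
The last assertion follows from the one before it by Theorem \ref{known}(3). For the others we may assume that $R$ is a complete local ring.

(1) If $r=1$, then $R/(x)$ is F-injective of dimension at most one, so it is Cohen--Macaulay, and so is $R$. If $r\geq2$, then $R$ is equidimensional, since it is catenary and $(S_2)$. It is also Cohen--Macaulay on the punctured spectrum. In both cases $H^i_\m(R)$ has finite length for $i<d$. By Theorem \ref{known}, $x$ is a surjective element and $R$ is F-injective. Nakayama's lemma gives $H^i_\m(R)=0$ for $i<d$.

(2) Write $R$ as a quotient of a complete regular local ring $T$. If $\p\neq\m$ is a prime containing $x$, then $R_\p$ is Cohen--Macaulay by (1). So each $\Ext^j_T(R,T)_\p$ is zero or a canonical module of $R_\p$, and $x$ is a nonzerodivisor on it. Thus the kernel of $x$ on $\Ext^j_T(R,T)$ has finite length, and local duality finishes the proof.
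\end{proof}

\begin{Corollary}\label{sharp}
For every $p$, each range in the table of Corollary \ref{B} is exactly the set of dimensions in which F-injectivity deforms for that class.
\end{Corollary}

\begin{proof}
Inside the ranges, apply Proposition \ref{small}, with $r=1$ for the first row and $r=2$ for the second. In the first dimension outside them, take $R$ from Theorem \ref{main}. The three columns are handled by $R_\fP$, by the localization of $R$ at its homogeneous maximal ideal, and by $R$ itself. The last two are not F-injective because F-injectivity localizes. For larger dimensions, adjoin variables. The decomposition $H^{i+1}_{(\m,z)}(R[z])=\bigoplus_{j>0}H^i_\m(R)z^{-j}$ shows that this preserves both F-injectivity and its failure.
\end{proof}

\subsection{Results on standard graded rings}

To obtain a standard grading, we replace $t$ by a product of variables and blow up the origin of the base.

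\begin{Theorem}\label{standard}
There are a standard graded $k$-algebra $R$ of dimension $2p+3$ and a nonzerodivisor $x\in R_1$ such that $R/(x)$ is F-injective and $R$ is not.
\end{Theorem}

\begin{proof}
Let $T=k[x,t_1,\dots,t_{2p}]$ be standard graded. It is a flat graded $S$-algebra via $t=t_1\cdots t_{2p}$. Put $B_T=B\otimes_ST$, $Z_T=Z\otimes_ST$ and $\PP=\Proj T$, and let $\mathrm{Bl}\to\PP$ be the blow-up of the origin of $\Spec T$ with its natural projection. Define
\[
Y=\big((\Proj B_T\times E)/G\big)\sqcup\big(\PP\times\PP^1\big)\xrightarrow{\ f\ }\PP,\qquad W=Y\times_\PP\mathrm{Bl}.
\]
Then $W$ is the relative spectrum of $\bigoplus_{m\geq0}f^*\cO(m)$ over $Y$. It is projective over $T$, of pure dimension $2p+2$, and $x$ is a nonzerodivisor on it.

We first compute cohomology. We have $B_T=\bigoplus_{i=0}^{p-1}T(-2i)$, and $\cO(m-2i)$ has no higher cohomology on $\PP=\PP^{2p}$ for $m\geq0$. Hence $\RG(\Proj B_T\times_\PP\mathrm{Bl},\cO)=B_T$. By \'etale descent, the induced map $\pi\colon W\to Z_T\sqcup\PP^1_T$ satisfies $\mathbf{R}\pi_*\cO=\cO$, and the same then holds modulo $x$. Therefore $H^1(W,\cO)=H^1(Z,\cO_Z)\otimes_ST$, and $H^b(W,\cO)=0$ for $b>1$. For $\ov W$ and $\cI=\cO$, the only nonzero modules $\tH^b$ are
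\[
\tH^0\cong\tH^1\cong\ov B_T=k[t_1,\dots,t_{2p},u]/(u^p-t_1\cdots t_{2p}).
\]
This ring is free over $\ov T$, and it is F-split by Fedder's criterion.

Next we check that $\ov W$ is Cohen--Macaulay and locally F-split. Let $z$ be a local equation of the exceptional divisor of $\mathrm{Bl}$. Over the chart $x=1$ of $\PP$, the scheme $\ov W$ is defined by $z$, and it is smooth. Over the chart $t_i=1$ it is, \'etale locally and up to a smooth factor, defined either by $xz=0$ or by
\[
xz=u^p-x^{2p-2}u-\prod_{j\neq i}t_j=0.
\]
These are complete intersections, homogeneous for suitable positive weights. The $(p-1)$-st power of the product of the equations contains the monomial $(xz)^{p-1}$, respectively $(xz\prod_{j\neq i}t_j)^{p-1}$. So Fedder's criterion applies.

Let $N$ be a sufficiently high power of an ample line bundle on $Y$. Its pullback $L$ to $W$ is ample, since $W\to Y$ is affine. Put $R=T\oplus\bigoplus_{j>0}H^0(W,L^j)$. By Serre vanishing, $\ov R$ is the corresponding ring for $\ov W$. Lemma \ref{cone} and the two preceding paragraphs show that $\ov R$ is F-injective at the origin. At the prime $(x)+R_+$, the degree zero part of the third local cohomology of $R$ is $H^1_{(x)}(H^1(Z,\cO_Z)\otimes_ST_{(x)})$. Frobenius is not injective on it, by Lemma \ref{kernel} and faithful flatness of $S_{(x)}\to T_{(x)}$.

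Finally, $R$ is generated over $T$ by $H^0(W,L)=\bigoplus_{m\geq0}H^0(\PP,(f_*N)(m))$. By Serre vanishing we may assume that $f_*N$ is $0$-regular, so this $T$-module is generated by its part with $m=0$. Giving $H^0(Y,N^j\otimes f^*\cO(m))$ degree $j+m$ makes $R$ standard graded, with $x$ linear.
\end{proof}

\subsection{Results in large characteristic}

We use three published results. Here $\underline{\Omega}^0$ denotes the zeroth Du Bois complex.
\begin{enumerate}
\item[(a)] Let $V$ be a proper closed subscheme of a smooth complex variety. Let $\pi$ be a log resolution that is an isomorphism outside $V$, and let $\Sigma$ be the reduced preimage of $V$. Then $\mathbf{R}\pi_*\cO_\Sigma\cong\underline{\Omega}^0_{V_{\mathrm{red}}}$, compatibly with the maps from $\cO_V$ \cite{Sch07}.
\item[(b)] For $V$ of finite type over $\mathbb{C}$, possibly non-reduced, the Grothendieck dual of $\cO_V\to\underline{\Omega}^0_{V_{\mathrm{red}}}$ is injective on cohomology sheaves; see \cite{KS16} and \cite[Section 3]{MSS17}.
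\item[(c)] Let $Y\to X$ be a proper map of Noetherian $\mathbb{F}_p$-schemes that is an isomorphism outside a closed subset $V$, with preimage $\Sigma$. Then $\RG(X,\cO)\to\RG(Y,\cO)\oplus\RG(V,\cO)\to\RG(\Sigma,\cO)$ becomes an exact triangle after taking the colimit along Frobenius \cite[Lemma 4.6]{BS17}.
\end{enumerate}

\begin{Theorem}\label{large}
For all $n,\delta$ there is $p_0$ with the following property. Let $K$ be a field of characteristic $p>p_0$. Let $I\subseteq K[z_1,\dots,z_n]$ be generated by polynomials of degree at most $\delta$, and let $x$ be a polynomial of degree at most $\delta$. Let $(R,\m)$ be a localization of $K[z]/I$ at a prime containing $x$. If $x$ is a nonzerodivisor on $R$ and $R/(x)$ is F-injective, then $x$ is a surjective element and $R$ is F-injective.
\end{Theorem}

\begin{proof}
The ideal $I$ needs at most $\binom{n+\delta}{n}$ generators. So all pairs $(I,x)$ are fibers of one family, over a base of finite type over $\Z$. An integral stratum of positive characteristic excludes only one prime. By Noetherian induction, it is therefore enough to prove the following. If $\Lambda\supseteq\Z$ is a finitely generated domain and $I,x$ are given in $T=\Lambda[z]$, then after inverting one nonzero element of $\Lambda$ the conclusion holds for every map from $\Lambda$ to a field $K$ of positive characteristic.

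We may assume that $J=I+(x)$ is nonzero. Take a log resolution of $J$ over $\Frac\Lambda$ as in (a), and spread it out. After localizing $\Lambda$ we get a projective map $Y\to\Spec T$ that is an isomorphism outside $V(J)$, with $\RG(Y,\cO)=T$. We also get a closed subscheme $\Sigma$ over $\Spec T/J$ whose support is the preimage of $V(J)$. We may assume that $Y$, $\Sigma$ and $T/I$ are flat over $\Lambda$. Put $\mathcal{C}=\RG(\Sigma,\cO)$.

Choose $m$ such that $x^{m-1}$ and $x^m$ have the same kernel on every $\Ext^j_T(T/I,T)$. Embed $\Lambda$ in $\mathbb{C}$. By (a) and (b), the maps
\[
\Ext^j_T(\mathcal{C},T)\to\Ext^j_T\big(T/(I+(x^m)),T\big)
\]
are injective over $\Frac\Lambda$. By generic freeness we may assume that $T/(I+(x^m))$, these finitely many Ext modules, and the kernels, images and cokernels of all the maps just mentioned are free over $\Lambda$. Both properties then persist after any base change $\Lambda\to K$.

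Let $R$ be as in the statement, in the fiber over $K$, and write $\mathcal{C}$ also for the corresponding localized complex. Local duality shows that $x^{m-1}H^i_\m(R)=x^mH^i_\m(R)$, and that the composite
\[
H^i_\m(R/(x^m))\to H^i_\m(R/(x))\to H^i_\m(\mathcal{C})
\]
is surjective for all $i$. By (c), the map $R/(x)\to\mathcal{C}$ becomes a quasi-isomorphism in the colimit along Frobenius. So every element in the kernel of the second arrow is killed by a power of Frobenius. Since $R/(x)$ is F-injective, the second arrow is injective. Hence the first is surjective.

Let $H=H^{i+1}_\m(R)$ and $H'=x^{m-1}H$, so that $xH'=H'$. The connecting maps for $x^m$ and for $x$ are related by multiplication by $x^{m-1}$. The surjectivity just proved therefore gives $(0:_Hx)\subseteq H'$. It follows that $x$ is injective on $H/H'$. It is also nilpotent there, so $H=H'=xH$. Thus $x$ is a surjective element, and Theorem \ref{known}(1) applies.
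\end{proof}

\section{Closing remarks and questions}

\begin{Remark}
The ring $R_\fP$ of Theorem \ref{main} has dimension $r+2$ and depth $r+1$. So Fedder's theorem fails as soon as the depth is one less than the dimension, whichever condition $(S_r)$ is imposed. By \cite[Theorem 3.4]{DM22}, the module $H^{r+1}_\fP(R_\fP)$ has no F-stable secondary representation. Thus \cite[Question 4.1]{DM22}, answered for $p=2$ in \cite{SS26}, has a negative answer for normal domains in every characteristic. By Proposition \ref{small}, $x$ is strictly filter regular on $R_\fP$. Hence the perfectness assumption in \cite[Theorem 3.8]{DM22} is needed for every $p$.
\end{Remark}

We do not claim that the dimension in Theorem \ref{standard} is optimal.

\begin{Question}
What is the least dimension of a standard graded counterexample with $x$ linear? Is it bounded independently of $p$?
\end{Question}

The proof of Theorem \ref{large} gives no value for $p_0$.

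\begin{Question}
Is there an explicit bound for $p_0$? Can it be chosen to depend on $n$ alone?
\end{Question}

\end{document}
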